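\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Kb}{\overline{\K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Red}{\operatorname{Red}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\klk}{,\ldots,}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\begin{document}
\title{Degeneracy loci and polynomial systems\\ in subquadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
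Bank, Giusti, Heintz, Lecerf, Matera and Solern\'o compute the
zero-dimensional degeneracy locus of a polynomial matrix in time
$L(snd)^{O(1)}\delta^2$, where $\delta$ is an intrinsic geometric degree.
In the same model, and under weaker hypotheses, we replace $\delta^2$ by
$\delta^{2-1/\omega}$, where $\omega$ is an exponent for matrix
multiplication. This gives $O(\delta^{1.556})$ at present. The same
exponent holds for the nonsingular solutions of any square polynomial
system.

For dense equations of degree $d$ in a fixed number $n$ of variables over
a large finite field, a second algorithm solves both problems in time
almost linear in the B\'ezout number $d^n$. This exponent is optimal.
\end{abstract}

\section{Introduction}

Let $V\subseteq\A^n$ be a smooth quasi-affine variety of pure dimension
$r$, and let $F$ be a $(p\times s)$-matrix of polynomials with $s\ge p+r$.
A generic constant matrix $a$ determines degeneracy loci
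$W(a_1)\supseteq\cdots\supseteq W(a_r)$ in $V$, the last of which is
finite. Critical points of linear forms and generic fibers of polynomial
maps are sets of this kind.

Suppose that the input polynomials have degree at most $d$ and are given by
a circuit of size $L$. Bank, Giusti, Heintz, Lecerf, Matera and Solern\'o
\cite[Theorem~18]{BGHLMS} compute $W(a_r)$ with $L(snd)^{O(1)}\delta^2$
operations in $\Q$. Here $\delta$ bounds the degrees of the degeneracy loci
and of the varieties cut out successively by the equations of $V$. The
square comes from the Kronecker algorithm \cite{GLS}, which at each step
writes down a curve of degree up to $\delta$ using about $\delta^2$
coefficients. We show that a short initial part of the Taylor expansion of
this curve is enough.

\subsection{Contributions}

Our main result, Theorem~\ref{t:main}, is a uniform bounded error
probabilistic algorithm that computes $W(a_r)$ in time
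\[
L\,(snd)^{O(1)}\,\delta^{\,2-1/\omega}.
\]
The parameter $\delta$, the output and the cost model are those of
\cite{BGHLMS}. The exponent is $5/3$ with schoolbook matrix
multiplication, and it can be taken arbitrarily close to $14/9$ by the
recent bound $9/4$ on the matrix multiplication exponent \cite{OAI,DLSW}.
The equations of $V$ need not form a reduced regular sequence. We deduce
the result from Theorem~\ref{t:sys}, which gives the same exponent for the
nonsingular solutions of an arbitrary square system.

To our knowledge, no exponent below two was known for either problem. Later
work on critical points \cite{SS} keeps a quadratic dependence on polar
degrees, and the homotopy algorithms for determinantal systems of
\cite{HSSV} lift a whole curve. For sufficiently generic dense systems over
finite fields, van der Hoeven and Lecerf \cite{HL1} have a Las Vegas
algorithm whose cost is nearly quadratic in the number of solutions. (They
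also bound the bit complexity over $\Q$, which we do not study.)

The size of the output forbids an exponent below one. We do not reach
exponent one in terms of $\delta$ in general, and that question remains
open. We do reach it in terms of the B\'ezout number. For fixed $n$ and
dense input over a sufficiently large finite field $\K$,
Theorem~\ref{t:dense} finds all nonsingular solutions of any square system
with
\[
d^{\,n+\varepsilon}(\log\#\K)^{1+o(1)}
\]
bit operations, and Corollary~\ref{c:dense} does the same for $W(a_r)$.
Almost linear bounds were known for elimination in two variables
\cite{HL2,V23} and for operations on triangular sets \cite{PS}. Over $\Q$
the same algorithm uses $O(d^{13n/8+\varepsilon})$ arithmetic operations.

Both algorithms keep the incremental structure and the Newton lifting of
\cite{GLS}. The residue theorem turns Taylor coefficients along a curve
into weighted power sums, or \emph{moments}, of the next set of points.
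Recovering points from moments is a standard technique \cite{Rou,BSS}. Our
first algorithm uses its block version \cite{Cop,HNRS}. The balance that
produces the exponent $2-1/\omega$ is the one found by Villard for generic
bivariate resultants \cite{V18}; see also \cite{NSSV}. Block methods need a
rank condition, which Proposition~\ref{p:span} establishes for every set of
isolated zeros. The second algorithm combines the classical duality between
B\'ezoutians and residues \cite{BCRS,MP} with the power projection method
of Kedlaya and Umans \cite{KU}, used in the manner of \cite{PS,HL2,V23}.

\subsection{Notions and notations}\label{s:not}

The field $\K$ is $\Q$ or a finite field, and varieties are taken over
$\Kb$. The degree of a locally closed set is the sum of the degrees of the
irreducible components of its closure. We use the B\'ezout inequality in
the form of \cite{Hei}. Jacobian matrices are denoted by $J(\cdots)$, and
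we always assume $d\ge2$.

For $f_1\klk f_n,h\in\K[X_1\klk X_n]$ of degree at most $d$ and
$0\le i\le n$, put
\[
S_i:=\{x\in\A^n\mid f_1(x)=\cdots=f_i(x)=0,\ h(x)\ne0,\
\rk J(f_1\klk f_i)(x)=i\}.
\]
This set is empty or smooth of pure dimension $n-i$, and $\deg S_i\le d^i$.
We call $S_n$ the set of \emph{nonsingular solutions} of $(f,h)$ and write
$\delta(f,h):=\max\{1,\deg S_1\klk\deg S_n\}$.

A \emph{geometric resolution} of a finite set $Z\subset\A^n$ consists of a
monic separable $Q\in\K[T]$ and $v=(v_1\klk v_n)\in\K[T]^n$, reduced modulo
$Q$, such that $v$ maps the roots of $Q$ bijectively onto $Z$. The inverse
bijection is the \emph{primitive element}. The empty set is represented by
$Q=1$.

Circuits divide only by constants. Unless bit operations are specified,
time counts arithmetic operations and comparisons in $\K$. We fix a
rational number $\omega\in(2,3]$ such that $(m\times m)$-matrices can be
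multiplied in time $O(m^\omega)$. Any $\omega>9/4$ will do \cite{OAI,DLSW}.
The symbol $\Ot$ hides logarithmic factors, and we use fast polynomial
arithmetic \cite{GG} without comment.

A \emph{bounded error} algorithm returns a correct answer within the stated
time with probability at least $3/4$. For a system of degree $d$, random
elements are drawn independently from a subset of $\K$ of cardinality
$d^{cn}$, where $c$ is a sufficiently large absolute constant. A nonzero
polynomial of degree $D$ over $\Kb$ then vanishes at a random point with
probability at most $D/d^{cn}$. Our algorithms must avoid $O(n)$
hypersurfaces of degree $d^{O(n)}$, so a suitable $c$ makes the error
probability smaller than any given positive constant.

\section{Degeneracy loci}\label{s:loci}

Let $r=n-q\ge1$ and $s\ge p+r$. Let $G_1\klk G_q$, $H$ and the entries of
the $(p\times s)$-matrix $F$ be polynomials of degree at most $d$. For
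$0\le j\le q$ put
\[
V^{(j)}:=\{G_1=\cdots=G_j=0,\ H\neq0,\ \rk J(G_1\klk G_j)=j\},
\]
and let $V:=V^{(q)}$ and $W:=\{x\in V\mid\rk F(x)=p\}$. Let
$a\in\K^{(s-p)\times s}$ have full rank. For $1\le i\le r$, let $a_i$
consist of its first $s-p-i+1$ rows. The kernel $\mathcal K_i$ of $a_i$ has
dimension $p+i-1$, and the $i$-th degeneracy locus is
\[
W(a_i):=\Big\{x\in W\ \Big|\
\rk\begin{bmatrix}F(x)\\a_i\end{bmatrix}<s-i+1\Big\}
=\{x\in W\mid\rk F(x)|_{\mathcal K_i}<p\}.
\]
The \emph{system degree} is the maximum of $1$ and the degrees of all
$V^{(j)}$ and $W(a_i)$.

In \cite{BGHLMS} it is assumed that $G_1\klk G_q$ form a reduced regular
sequence outside $\{H=0\}$ and define a smooth variety there. In that case
the Jacobian criterion shows that our rank condition holds on a dense
subset for each $j$, and everywhere for $j=q$. Thus $V$, the loci $W(a_i)$
and the system degree agree with those of \cite{BGHLMS}.

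\subsection{Admissible matrices}

We call a matrix $a$ of full rank \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] Each $W(a_i)$ is empty or of pure dimension $r-i$.
\item[(A2)] At each $x\in W(a_r)$, the map $F(x)|_{\mathcal K_1}$ has rank
$p-1$, and the differentials of the $p$-minors of $F|_{\mathcal K_r}$ span
the cotangent space of $V$.
\end{itemize}
The next lemma is a standard transversality statement; compare
\cite[Section~2.1]{BGHLMS}.

\begin{lemma}\label{l:adm}
If $\K=\Q$, a generic matrix $a$ is admissible.
\end{lemma}

\begin{proof}
The map $\Phi:W\times\mathrm{GL}_s\to\A^{p\times s}$,
$(x,b)\mapsto F(x)b$, is a submersion because $F(x)$ has rank $p$. Let
$\Sigma_i$ be the variety of matrices whose first $p+i-1$ columns have rank
less than $p$. It is irreducible of codimension $i$. Let
$\Sigma^\circ\subseteq\Sigma_r$ be the dense open subset where the first
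$p-1$ columns are independent. It is smooth, and its ideal is locally
generated by the $p$-minors of the first $p+r-1$ columns.

By the theorem on the dimension of fibers and generic smoothness, the
following holds for $b$ in a dense open set. The preimage of $\Sigma_i$
under $\Phi(\cdot,b)$ is empty or of pure codimension $i$, and
$\Phi(\cdot,b)$ misses $\Sigma_r\setminus\Sigma^\circ$ and is transversal
to $\Sigma^\circ$.

Let $a(b)$ consist of the rows $s,s-1\klk p+1$ of $b^{-1}$, in this order.
For this matrix, $\mathcal K_i$ is spanned by the first $p+i-1$ columns of
$b$. So $a(b)$ is admissible for $b$ in the open set above. The map
$b\mapsto a(b)$ is dominant, which proves the lemma.
\end{proof}

\subsection{A square system for the last degeneracy locus}

Let $a$ be admissible. Choose random linear combinations $b_1\klk b_p$ of a
basis of $\mathcal K_1$, a random matrix $b'\in\K^{s\times p}$ and a random
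vector $b''\in\K^p$. For $2\le i\le r$ take any
$b_{p+i-1}\in\mathcal K_i\setminus\mathcal K_{i-1}$. Put
\begin{gather*}
E_i:=\det[Fb_1\klk Fb_{p-1},Fb_{p+i-1}]\quad(1\le i\le r),\\
E_0:=\det[Fb_1\klk Fb_{p-1},b''],\\
f:=(G_1\klk G_q,E_1\klk E_r),\qquad h:=H\cdot E_0\cdot\det(Fb').
\end{gather*}
These polynomials have degree at most $2pd$.

\begin{lemma}\label{l:square}
If the random choices avoid a hypersurface of degree at most
$p+2p(2pd)^n$, then $W(a_r)$ is the set of nonsingular solutions of
$(f,h)$, and $\delta(f,h)$ is at most the system degree.
\end{lemma}

\begin{proof}
We require that $b_1\klk b_p$ be independent and that $h$ vanish at no
point of the finite set $W(a_r)$. By (A2) and the definition of $W$, this
is the nonvanishing of a nonzero polynomial of degree at most
$p+2p\,\#W(a_r)$ in the random choices.

On $V\cap\{h\ne0\}$ the matrix $F$ has rank $p$, and
$[Fb_1\klk Fb_{p-1},b'']$ is invertible. Multiplying
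$[Fb_1\klk Fb_{p+i-1}]$ on the left by its inverse gives
\[
\begin{bmatrix}I_{p-1}&*&\cdots&*\\0&E_1/E_0&\cdots&E_i/E_0\end{bmatrix}.
\]
So on this open set $E_1\klk E_i$ generate the ideal of $p$-minors of
$F|_{\mathcal K_i}$. It follows that $S_{q+i}\subseteq W(a_i)$ and, by
(A2), that $S_n=W(a_r)$. Since good choices exist over $\Kb$, this also
shows that $\#W(a_r)\le(2pd)^n$.

By (A1), the closure of $S_{q+i}$ is a union of components of the closure
of $W(a_i)$. For $j\le q$, the set $S_j$ is open in $V^{(j)}$. The bound on
$\delta(f,h)$ follows.
\end{proof}

\section{Geometric tools}

In this section $(f,h)$ is any system as in Section~\ref{s:not}.

\subsection{Generic slices}\label{s:slices}

Let $\ell_0\klk\ell_n$ be affine forms with random coefficients. For
$0\le i\le n$ put
\begin{gather*}
J_i:=\det J(f_1\klk f_i,\ell_{i+1}\klk\ell_n),\\
Z_i:=S_i\cap\{\ell_{i+1}=\cdots=\ell_n=0,\ J_i\neq0\}.
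\end{gather*}
The set $Z_i$ has at most $\deg S_i$ points and depends only on
$\ell_{i+1}\klk\ell_n$. Moreover $Z_n=S_n$. Let $V_i$ be the closure of
$S_i$. For $i<n$, let $V_i'$ be the union of the components of $V_i$ on
which $f_{i+1}$ does not vanish identically. Consider the following
conditions, the first two for $i<n$ and the third for $i\le n$.
\begin{itemize}
\item[(a$_i$)] The linear parts of $\ell_{i+1}\klk\ell_n$ have no common
zero among the points at infinity of $V_i$.
\item[(b$_i$)] The space $\{\ell_{i+1}=\cdots=\ell_n=0\}$ meets neither
$V_i\cap\{hJ_i=0\}$ nor $V_i'\cap\{f_{i+1}=0\}$.
\item[(c$_i$)] The form $\ell_i$ is injective on $Z_i$.
\end{itemize}

\begin{lemma}\label{l:slices}
The probability that one of these conditions fails is at most
$d^{O(n)}/d^{cn}$.
\end{lemma}

\begin{proof}
Condition (a$_i$) is the nonvanishing of the Chow form of the part at
infinity of $V_i$, a polynomial of degree at most $nd^i$.

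For (b$_i$), fix a point of $S_i$ on each component of $V_i$. The product
of the values of $J_i$ at these points is a nonzero polynomial of degree at
most $nd^i$ in the linear parts of the forms. If it does not vanish, the
union of the two sets in (b$_i$) has dimension less than $n-i$ and degree
at most $(n+2)d^{i+1}$. Its image under the linear parts of
$\ell_{i+1}\klk\ell_n$ lies in a hypersurface of $\A^{n-i}$ of at most that
degree. The negated constant terms need only avoid this hypersurface.

Finally, once $Z_i$ is fixed, (c$_i$) excludes at most $d^{2n}$ hyperplanes
for $\ell_i$.
\end{proof}

Fix $i<n$ and assume (a$_i$), (b$_i$) and (c$_{i+1}$). To describe the
passage from $Z_i$ to $Z_{i+1}$ we write
\begin{gather*}
C:=V_i'\cap\{\ell_{i+2}=\cdots=\ell_n=0\},\qquad t:=\ell_{i+1},\qquad
\tau:=1/t,\qquad g:=hJ_{i+1},\\
Z':=Z_i\setminus\{f_{i+1}=0\},\qquad e:=\#Z',\qquad Z:=Z_{i+1}.
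\end{gather*}
By a \emph{place} of a curve we mean a point of the smooth projective model
of one of its components.

\begin{lemma}\label{l:curve}
The set $C$ is empty or of pure dimension one, and the following hold.
\begin{enumerate}
\item At each place of $C$ at infinity, $1/t$ vanishes and all $X_k/t$ are
regular.
\item $C\cap\{t=0\}=Z'$. At these points $C$ is smooth and $t$ is a local
parameter.
\item $C\cap\{f_{i+1}=0,\ g\ne0\}=Z$. At these points $C$ is smooth,
$f_{i+1}$ is a local parameter, and $t\ne0$.
\item $f_{i+1}$ vanishes identically on no component of $C$, and
$\#Z\le de$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each component of $C$ has dimension at least one. By (a$_i$), the linear
part of $t$ vanishes at no point at infinity of $C$. This forces dimension
one and gives (1).

The equality in (2) follows from (b$_i$). In (3), the inclusion of the left
side in $Z$ is immediate. Conversely, a point of $Z$ lies in $S_i$, and
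$df_{i+1}$ is nonzero on the tangent space of $S_i$ there. So the point
lies on $V_i'$, and hence on $C$. The statements on local parameters follow
from $J_i\ne0$ and $J_{i+1}\ne0$ respectively. Since $f_{i+1}$ has no zero
in $Z'$, we have $t\ne0$ on $Z$.

By (1), $t$ is nonconstant on each component, so each component meets $Z'$.
This gives the first part of (4). By (2), $t$ has $e$ zeros, and hence $e$
poles counted with multiplicity. By (1), $f_{i+1}$ has at most $de$ poles,
and hence at most $de$ zeros.
\end{proof}

\subsection{A residue formula}

For $\zeta\in Z'$, let $\xi_\zeta(t)\in\Kb[[t]]^n$ be the branch of $C$
through $\zeta$. For a rational function $\varphi$ on $C$ that is regular
along $Z'$, put
$\Tr(\varphi):=\sum_{\zeta\in Z'}\varphi(\xi_\zeta(t))$. Cramer's rule
gives $df_{i+1}/dt=J_{i+1}/J_i$ on $C$, so
\begin{equation}\label{e:rho}
\rho:=\frac{g}{f_{i+1}}\,\frac{df_{i+1}}{dt}
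=\frac{h\,J_{i+1}^2}{J_i\,f_{i+1}}
\end{equation}
is such a function. Let $\gamma:=(n+1)d$, which bounds $\deg g$. Define
nonzero weights on $Z$, and a linear form on the functions on $Z$, by
\[
w_x:=-g(x)\,t(x)^{-\gamma-1},\qquad
\Lambda(\varphi):=\sum_{x\in Z}w_x\,\varphi(x).
\]
We write $[t^j]$ for the coefficient of $t^j$ in a series.

\begin{proposition}\label{p:res}
For every $j\ge0$ and every polynomial $u$ of degree at most $j$,
\[
\Lambda(u/t^j)=[t^{j+\gamma}]\Tr(u\rho).
\]
\end{proposition}

\begin{proof}
The residues of the differential
$u\,g\,t^{-j-\gamma-1}\,df_{i+1}/f_{i+1}$ at the places of $C$ sum to zero
\cite[Chapter~II]{Ser}. The factor $df_{i+1}/f_{i+1}$ has at most simple
poles. By Lemma~\ref{l:curve}(1), the other factor vanishes at the places
at infinity, so they contribute nothing.

At a finite place centered at $x$ with $t(x)\ne0$, the residue is
$u(x)g(x)t(x)^{-j-\gamma-1}$ times the order of $f_{i+1}$. By
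Lemma~\ref{l:curve}(3), it is zero unless $x\in Z$. Each $x\in Z$ is the
center of a single place, where the order is one. These places contribute
$-\Lambda(u/t^j)$.

By Lemma~\ref{l:curve}(2), the places with $t=0$ contribute
$[t^{j+\gamma}]\Tr(u\rho)$.
\end{proof}

The factor $g$ removes the multiple intersection points and those on
$\{h=0\}$, so they never have to be computed.

\begin{example}
Take $n=d=2$, $i=1$, $f_1=X_1^2+X_2^2-1$, $f_2=X_2$, $h=1$ and $t=X_1$.
The branches are $(t,\pm\sqrt{1-t^2})$, and $g=2t$, $\gamma=6$. Hence
$\Tr(\rho)=-4t^2/(1-t^2)$. Both points of $Z=\{(\pm1,0)\}$ have weight
$-2$, and indeed $\Lambda(\tau^j)=-2(1+(-1)^j)=[t^{j+6}]\Tr(\rho)$.
\end{example}

\subsection{Interpolation on isolated zeros}

In this subsection $Z$ is any nonempty set of isolated points of the zero
set of a family $\mathcal F$ of polynomials of degree at most $d$, and
$\tau:Z\to\Kb$ is any injective function. Let $U_1\klk U_n$ be
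indeterminates, and put
\[
\LL:=\Kb(U_1\klk U_n),\qquad Y:=U_1X_1+\cdots+U_nX_n,\qquad
\kappa:=2(d+1).
\]
We first show that few of the points $\hat x:=(\tau(x),Y(x))\in\LL^2$,
$x\in Z$, can lie on a curve of small bidegree. The proof uses Kronecker's
device of differentiating with respect to the coefficients of a generic
linear form (see \cite[Section~3]{GLS}).

\begin{lemma}\label{l:few}
Let $m,N\ge1$, and let the characteristic be zero or greater than $m$. A
nonzero $P\in\LL[A,B]$ with $\deg_AP\le N$ and $\deg_BP\le m$ vanishes at
$\hat x$ for at most $\kappa mN$ points $x\in Z$.
\end{lemma}

\begin{proof}
We may assume that $P$ is squarefree. If $\deg_BP=0$, there are at most $N$
such points, since $\tau$ is injective. Otherwise put
$P_B:=\partial P/\partial B$. The resultant of $P$ and $P_B$ with respect
to $B$ is a nonzero polynomial in $A$ of degree at most $2mN$. Hence at
most $2mN$ points satisfy $P(\hat x)=P_B(\hat x)=0$. It remains to show
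that
\[
Z^\circ:=\{x\in Z\mid P(\hat x)=0,\ P_B(\hat x)\ne0\}
\]
has at most $2dmN$ elements.

Let $P_k$ be obtained by applying $\partial/\partial U_k$ to the
coefficients of $P$. For $x=(x_1\klk x_n)\in Z^\circ$, differentiating the
identity $P(\hat x)=0$ gives $P_k(\hat x)+x_kP_B(\hat x)=0$. So the
rational map
\[
\phi:=-(P_1\klk P_n)/P_B
\]
sends $\hat x$ to $x$. For $u\in\mathcal F$, the polynomial
$u^*:=P_B^d\,u(\phi)$ has bidegree at most $(dN,dm)$ and vanishes at
$\hat x$ for all $x\in Z^\circ$.

Let $\Gamma$ be an irreducible component of $\{P=0\}$ over
$\overline\LL$, of bidegree $(N_\Gamma,m_\Gamma)$. We claim that
$\hat x\in\Gamma$ for at most $d(Nm_\Gamma+mN_\Gamma)$ points
$x\in Z^\circ$. If some $u^*$ does not vanish identically on $\Gamma$, this
is B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$. Otherwise, suppose
that $\hat x\in\Gamma$ for some $x\in Z^\circ$. Then
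$\phi(\Gamma\setminus\{P_B=0\})$ is an irreducible subset of the zero set
of $\mathcal F$ and contains $x$, which remains isolated over
$\overline\LL$. So $\phi$ is constant on $\Gamma$, and $x$ is the only such
point. This proves the claim. Summing over $\Gamma$ gives
$\#Z^\circ\le2dmN$.
\end{proof}

\begin{proposition}\label{p:span}
Under the hypotheses of Lemma~\ref{l:few}, suppose that
$\#Z\le\kappa mN$, and let $k\ge2\kappa\ln\#Z$ be a positive integer. Let
$y$ be an affine form whose linear part avoids a certain hypersurface of
degree at most $km\,\#Z$, depending only on $Z,\tau,m,N,k$. Then the
functions $\tau^jy^l$, $0\le j\le kN$, $0\le l\le km$, span $\Kb^Z$.
\end{proposition}

\begin{proof}
Let $\mathcal P\subseteq\LL^Z$ be spanned by the functions $\tau^jY^l$ with
$j\le N$ and $l\le m$. For $S\subseteq Z$, let $\rk S$ be the dimension of
$\mathcal P|_S$. We claim that
\begin{equation}\label{e:rank}
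\rk S\ge\#S/\kappa .
\end{equation}
Put $\mu:=\lceil\#S/(\kappa N)\rceil\le m$. If $\mu\le1$, the powers of
$\tau$ give $\rk S\ge\min\{\#S,N+1\}\ge\#S/\kappa$. If $\mu\ge2$, then
$\kappa(\mu-1)N<\#S$. By Lemma~\ref{l:few}, the functions $\tau^jY^l$ with
$j\le N$ and $l\le\mu-1$ are independent on $S$. So
$\rk S\ge\mu N\ge\#S/\kappa$.

Fix $x\in Z$ and a nonempty $S\subseteq Z\setminus\{x\}$, and put
$\varrho:=\rk(S\cup\{x\})$. We have $\varrho\ge2$ because
$1,\tau\in\mathcal P$. Evaluation at $x$ is a nonzero form on $\mathcal P$,
so it belongs to a set of $\varrho$ independent evaluations at points of
$S\cup\{x\}$. By \eqref{e:rank}, some element of $\mathcal P$ is therefore
nonzero at $x$ and vanishes at $\varrho-1\ge\varrho/2\ge\#S/(2\kappa)$
points of $S$.

Start from $S=Z\setminus\{x\}$, remove these points, and repeat. Since
$(\#Z-1)(1-1/(2\kappa))^k<1$, no point is left after at most $k$ rounds.
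The product of the functions used is nonzero exactly at $x$. As $x$ is
arbitrary, the functions $\tau^jY^l$ with $j\le kN$ and $l\le km$ span
$\LL^Z$.

Their matrix of values thus has a nonzero minor of size $\#Z$. This minor
is a polynomial in $U_1\klk U_n$ of degree at most $km\,\#Z$, and it
defines the required hypersurface. The constant term of $y$ does not affect
the span.
\end{proof}

\section{Algorithms}

\subsection{From moments to a geometric resolution}

The next lemma is a form of the block Wiedemann method \cite{Cop,HNRS}. We
include a proof based on two results on polynomial matrices.
\begin{itemize}
\item Given a $(2m\times m)$-matrix over $\K[T]$, a row reduced basis of
the module of row vectors that annihilate it modulo $T^\sigma$ can be
computed in time $\Ot(m^\omega\sigma)$ \cite{GJV}. Row reducedness implies
that each element of the module of degree at most $N$ is a combination of
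the basis rows of degree at most $N$.
\item A nonsingular $(m\times m)$-system of linear equations with entries
in $\K[T]$ of degree at most $N$ can be solved over $\K(T)$ in time
$\Ot(m^\omega N)$ \cite{GSSV}.
\end{itemize}

\begin{lemma}\label{l:rec}
Let $Z\subset\A^n$ be finite, and let $\tau,y,w$ be functions on $Z$ such
that $\tau$ is injective and $\tau,w$ vanish nowhere. Let $m,N\ge1$, and
suppose that the functions $\tau^jy^l$, $j<N$, $l<m$, span $\Kb^Z$. Suppose
that the moments
\[
\sum_{x\in Z}w(x)\,u(x)\,y(x)^l\,\tau(x)^j
\qquad(u\in\{1,X_1\klk X_n\},\ 0\le l\le2m-2,\ 0\le j<2N)
\]
lie in $\K$ and are given. Then a geometric resolution of $Z$ with
primitive element $1/\tau$ can be computed in time $\Ot(nm^\omega N)$.
\end{lemma}

\begin{proof}
Let $\mathbf y_x$ be the column vector with entries
$1,y(x)\klk y(x)^{m-1}$, and put
\begin{gather*}
M_j:=\sum_xw(x)\tau(x)^j\,\mathbf y_x\mathbf y_x^{\mathsf T},\qquad
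\Omega_k:=\sum_x\frac{w(x)\tau(x)^k\,\mathbf y_x\mathbf y_x^{\mathsf T}}
{T-\tau(x)}=\sum_{j\ge0}M_{k+j}T^{-j-1},\\
M:=\sum_{j<2N}M_jT^{2N-j}=T^{2N+1}\Omega_0-T\,\Omega_{2N}.
\end{gather*}
The matrix $M$ is known. Consider the modules of row vectors
\begin{align*}
\mathcal R&:=\{P\in\Kb[T]^m\mid P(\tau(x))\,\mathbf y_x=0
\text{ for all }x\in Z\},\\
\mathcal A&:=\{(P,R)\in\Kb[T]^{2m}\mid PM+R\equiv0\bmod T^{2N+1}\}.
\end{align*}
By the spanning hypothesis, $\mathcal R$ contains the rows of a matrix
$T^NI_m+(\text{terms of lower degree})$. Division by this matrix shows that
$\mathcal R$ is generated by its elements of degree at most $N$. It has
rank $m$. For $P\in\mathcal R$, each $P\Omega_k$ is a polynomial vector of
degree less than $\deg P$. So $\iota(P):=(P,TP\Omega_{2N})$ defines a
degree preserving embedding of modules $\mathcal R\to\mathcal A$.

Conversely, let $(P,R)\in\mathcal A$ have degree at most $N$, and write
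$P=\sum_kP_kT^k$. For $0\le j<N$, the coefficient of $T^{2N-j}$ in $PM$
must vanish. This coefficient is
\[
\sum_kP_kM_{j+k}=\sum_xw(x)\,\bigl(P(\tau(x))\mathbf y_x\bigr)\,
\tau(x)^j\,\mathbf y_x^{\mathsf T}.
\]
The spanning hypothesis now gives $P\in\mathcal R$, and the congruence
gives $(P,R)=\iota(P)$.

Compute a row reduced basis of $\mathcal A$; this is done over $\K$. By the
above, its rows of degree at most $N$ form a basis of $\iota(\mathcal R)$.
Their left halves form a nonsingular $(m\times m)$-matrix $B$ of degree at
most $N$ with rows in $\mathcal R$.

For $u\in\{1,X_1\klk X_n\}$ put
$\mathbf s_u:=\sum_xw(x)u(x)\mathbf y_x/(T-\tau(x))$. The vector
$B\mathbf s_u$ is polynomial. It is therefore determined by the first $N$
terms of the expansion of $\mathbf s_u$ in $1/T$, and these are given. We
compute it and solve a linear system to obtain $\mathbf s_u$.

The first entry of $\mathbf s_u$ has the form $A_u/Q$ with
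$Q=\prod_x(T-\tau(x))$. For $u=1$ this fraction is in lowest terms, so we
find $Q$ and then all $A_u$. Since $u(x)=A_u(\tau(x))/A_1(\tau(x))$,
division modulo $Q$ gives a geometric resolution with primitive element
$\tau$. We pass to $1/\tau$ by reversing the polynomials and dividing the
parameterization by a power of $T$ modulo the reversal of $Q$. As
$\deg Q\le mN$, these last steps take time $\Ot(nmN)$.
\end{proof}

\subsection{The main algorithm}

Let $(f,h)$ be given by a circuit of size $L\ge1$. We return to the
notation of Section~\ref{s:slices}, assume the conditions listed there, and
put $y:=\ell_i$. Since $e\le d^n$, the factors hidden by $\Ot$ will be
absorbed into $(nd)^{O(1)}$.

\begin{lemma}\label{l:mom}
Let a geometric resolution of $Z'\neq\emptyset$ with primitive element $y$
be given. For $m,N\ge1$, the numbers
\[
\Lambda(u\,y^l\tau^{2m+j})\qquad
(u\in\{1,X_1\klk X_n\},\ 0\le l\le2m-2,\ 0\le j<2N)
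\]
can be computed in time $Ln^{O(1)}\,\Ot\bigl((e+m)(\gamma+m+N)\bigr)$.
\end{lemma}

\begin{proof}
Put $\sigma:=\gamma+2m+2N$ and $R:=\K[t]/(t^\sigma)$. By
Proposition~\ref{p:res}, it suffices to compute the series
$\Tr(u\,y^l\rho)$ in $R$.

Regard $t$ as a parameter in the system
$f_1\klk f_i,\ell_{i+1}-t,\ell_{i+2}\klk\ell_n$. Its Jacobian determinant
$J_i$ is invertible on $Z'$. The global Newton iteration
\cite[Section~4]{GLS} therefore computes, in time $Ln^{O(1)}\Ot(e\sigma)$,
a polynomial $\tilde Q\in R[T]$ and a vector $\tilde v\in R[T]^n$ of degree
less than $e$ such that
\[
\tilde Q\equiv\prod_{\zeta\in Z'}\bigl(T-y(\xi_\zeta)\bigr),\qquad
\tilde v\bigl(y(\xi_\zeta)\bigr)\equiv\xi_\zeta\pmod{t^\sigma}.
\]
Within the same bound we evaluate \eqref{e:rho} at $\tilde v$ in
$R[T]/(\tilde Q)$. The determinants are computed without division. The
denominator is inverted first modulo $t$ and then by Newton iteration.

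Let $A_u$ be the remainder of
$(u\rho)(\tilde v)\,\partial\tilde Q/\partial T$ modulo $\tilde Q$. The
differences of the series $y(\xi_\zeta)$ are units, so Lagrange
interpolation gives, modulo $t^\sigma$,
\[
\frac{A_u}{\tilde Q}
=\sum_{\zeta\in Z'}\frac{(u\rho)(\xi_\zeta)}{T-y(\xi_\zeta)}
=\sum_{l\ge0}\Tr(u\,y^l\rho)\,T^{-l-1}.
\]
One power series division in $1/T$ over $R$ yields the first $2m-1$ terms
in time $\Ot((e+m)\sigma)$.
\end{proof}

\begin{theorem}\label{t:sys}
Let $\K$ be $\Q$ or a finite field of characteristic at least $d^{cn}$. Let
$f_1\klk f_n,h\in\K[X_1\klk X_n]$ have degree at most $d$ and be given by a
circuit of size $L$. A uniform bounded error probabilistic algorithm
computes a geometric resolution of the nonsingular solutions of $(f,h)$ in
time
\[
L\,(nd)^{O(1)}\,\delta(f,h)^{2-1/\omega}.
\]
\end{theorem}

\begin{proof}
Draw $\ell_0\klk\ell_n$. For $i=0\klk n$ we compute a geometric resolution
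of $Z_i$ with primitive element $\ell_i$. The set $Z_0$ has at most one
point and is found by linear algebra. The step from $i$ to $i+1$ is as
follows.
\begin{enumerate}
\item Evaluate $f_{i+1}$ on the resolution of $Z_i$ and remove a greatest
common divisor to obtain a resolution of $Z'$. If $e=0$, then $Z_{i+1}$ is
empty by Lemma~\ref{l:curve}(4), and the step is finished.
\item Put $m_0:=\lceil e^{1/\omega}\rceil$,
$N_0:=\lceil e^{1-1/\omega}\rceil$,
$k:=2\kappa\lceil\log_2(de)\rceil$, $m:=km_0+1$ and $N:=kN_0+1$.
\item Compute the moments of Lemma~\ref{l:mom}.
\item Apply Lemma~\ref{l:rec} to $Z=Z_{i+1}$ with weights
$w_x\tau(x)^{2m}$. The resulting primitive element is $1/\tau=\ell_{i+1}$.
\end{enumerate}

Besides the conditions of Lemma~\ref{l:slices}, correctness requires only
the spanning hypothesis in step~4. Fix $\ell_{i+1}\klk\ell_n$ satisfying
(a$_i$), (b$_i$) and (c$_{i+1}$). This fixes $Z$, $\tau$, $e$ and the
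integers of step~2, while $y=\ell_i$ is still random. We may assume
$Z\ne\emptyset$. The points of $Z$ are isolated zeros of
$f_1\klk f_{i+1},\ell_{i+2}\klk\ell_n$, and
$\#Z\le de\le\kappa m_0N_0$. Also $m_0\le d^n$, so the condition on the
characteristic holds. By Proposition~\ref{p:span}, applied with $m_0$ and
$N_0$, the spanning hypothesis holds for $y$ outside a hypersurface of
degree at most $km_0de=d^{O(n)}$. The total error probability is thus at
most $d^{O(n)}/d^{cn}$.

We have $k=(nd)^{O(1)}$ and $m_0\le N_0$. Step~3 therefore takes time
$L(nd)^{O(1)}eN_0$, which also covers step~1. Step~4 takes time
$(nd)^{O(1)}m_0^\omega N_0$. Both $eN_0$ and $m_0^\omega N_0$ are
$O(e^{2-1/\omega})$, and $e\le\delta(f,h)$.
\end{proof}

\begin{theorem}\label{t:main}
Let $r=n-q\ge1$ and $s\ge p+r$. Let $G_1\klk G_q$, $H$ and the entries of
the $(p\times s)$-matrix $F$ be polynomials in $\Q[X_1\klk X_n]$ of degree
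at most $d$, given by a circuit of size $L$. Let $a\in\Q^{(s-p)\times s}$
be generic or, more generally, admissible, and let the system degree be at
most $\delta$. A uniform bounded error probabilistic algorithm decides
whether $W(a_r)$ is empty, and computes a geometric resolution of it if it
is not, in time
\[
L\,(snd)^{O(1)}\,\delta^{\,2-1/\omega}.
\]
In particular, time $L(snd)^{O(1)}\delta^{14/9+\varepsilon}$ suffices for
every fixed $\varepsilon>0$.
\end{theorem}

\begin{proof}
A generic matrix is admissible by Lemma~\ref{l:adm}. Form the system
$(f,h)$ of Lemma~\ref{l:square}. It has degree at most $2pd\le2sd$.
Determinants have division-free circuits of polynomial size, so it is given
by a circuit of size $L+(sn)^{O(1)}$. With high probability its nonsingular
solutions are the points of $W(a_r)$, and $\delta(f,h)\le\delta$. Now apply
Theorem~\ref{t:sys}.
\end{proof}

\subsection{Dense input}

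From now on $n$ is fixed, polynomials are given by their coefficients, and
implied constants may depend on $n$. To apply Lemma~\ref{l:rec} with $m=1$
we need about $d^n$ powers of $\tau$. Used directly,
Proposition~\ref{p:res} would require Taylor expansions of order $d^n$. We
shall replace high powers of $\tau$ by functions of low degree that agree
with them on $Z$, up to a common factor. Order $d^{1+\varepsilon}$ will
then suffice.

We use the following result of Kedlaya and Umans
\cite[Corollary~4.5 and Section~7]{KU}. Fix $\mu$ and $\eta>0$. Over a
finite field, a polynomial in $\mu$ variables of degree less than $k$ in
each can be evaluated at $M$ points with
$(k^\mu+M)^{1+\eta}(\log\#\K)^{1+o(1)}$ bit operations, and the transpose
of this linear map can be applied at the same cost. (The case $M=k^\mu$
implies the general one by padding or splitting the list of points.) The
next lemma follows by known reductions \cite{BK,KU,PS}.

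\begin{lemma}\label{l:comp}
Fix $\nu$ and $\eta>0$. Let $\mathcal B=\K[t,T]/(t^\sigma,Q(T))$ with $Q$
monic of degree $e$. Let $u_1\klk u_\nu\in\mathcal B$ and
$D\ge\max\{e\sigma,k_1\cdots k_\nu\}$. Consider the linear map
$P\mapsto P(u_1\klk u_\nu)$ on polynomials of degree less than $k_j$ in the
$j$-th variable. This map and its transpose can be applied
\begin{enumerate}
\item with $D^{1+\eta}(\log\#\K)^{1+o(1)}$ bit operations, if $\K$ is
finite and $\#\K\ge D^2$;
\item with $\Ot(D^{(\omega+1)/2})$ operations in $\K$, in all cases.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the exponents in base $k$ and introduce a variable for each power
$u_j^{k^l}$ needed. This turns $P$ into a polynomial in $\mu$ variables, of
degree less than $k$ in each, with $k^\mu\le k^\nu D$.

For (2), take $k=2$ and split the variables into two halves. Compute in
$\mathcal B$ the $O(\sqrt D)$ monomials in each half. Regard $P$ as a
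polynomial in the second half. The values of its coefficients are given by
the product of a square matrix of size $O(\sqrt D)$ and a matrix with at
most $D$ columns. Then $O(\sqrt D)$ products in $\mathcal B$ finish the
evaluation. The computation is linear in $P$, so the transposition
principle \cite[Theorem~13.20]{BCS} applies.

For (1), we may assume by (2) that $D$ is large. Take
$k=\lceil D^{\eta'}\rceil$ with $\eta'>0$ small, so that $\mu$ is bounded.
Substituting the canonical representatives of the $u_j^{k^l}$ gives a
polynomial in $(t,T)$ of bidegree less than $(\mu k\sigma,\mu ke)$. We
evaluate the representatives on a grid of that shape, evaluate the
$\mu$-variate polynomial at the resulting $O(k^2D)$ points by \cite{KU},
interpolate, and reduce modulo $(t^\sigma,Q)$. The first stage does not
depend on $P$. The last two are linear computations of length $\Ot(k^2D)$
and can be transposed. The transpose of the second is covered by \cite{KU}.
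Choosing $\eta'$ small enough gives the bound.
\end{proof}

Let $g_1\klk g_n\in\K[z_1\klk z_n]$ have degree at most $d$. Their
\emph{B\'ezoutian} is $\Delta(z,z'):=\det(\Delta_{l,j})$, where
\[
\Delta_{l,j}:=\frac{g_l(z_1'\klk z_{j-1}',z_j\klk z_n)
-g_l(z_1'\klk z_j',z_{j+1}\klk z_n)}{z_j-z_j'}.
\]
It has degree at most $n(d-1)$, and $\Delta(z,z)=\det J(g_1\klk g_n)$.
Since $\sum_j\Delta_{l,j}\,(z_j-z_j')=g_l(z)-g_l(z')$, it vanishes at every
pair of distinct common zeros of the $g_l$. Although it has $2n$ variables,
it can be applied to a linear form using only products in $n$ variables.

\begin{lemma}\label{l:bez}
Let $\lambda$ be a linear form on the polynomials in $z'$ of degree at most
$nd$, given by its values on monomials. The polynomial
$\lambda(\Delta(z,\cdot))\in\K[z]$ can be computed in time $\Ot(d^n)$.
\end{lemma}

\begin{proof}
Let $\res_v$ denote the coefficient of $v^{-1}$, and put
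\[
R_n:=\sum_{|\alpha|\le nd}\lambda(z'^{\,\alpha})\,
z'^{\,-\alpha-(1\klk1)}.
\]
Then $\lambda(P)=\res_{z_1'}\cdots\res_{z_n'}(R_nP)$. We treat separately
the $n!$ products $\prod_j\Delta_{\pi(j),j}$ in the determinant. For
$j=n\klk1$ put
\[
R_{j-1}:=\res_{z_j'}(R_j\,\Delta_{\pi(j),j}).
\]
The columns of index less than $j$ do not involve $z_j'$, so
$R_0=\lambda(\prod_j\Delta_{\pi(j),j})$. Each $R_j$ is a Laurent polynomial
in the $n$ variables $z_1'\klk z_j',z_{j+1}\klk z_n$, with exponents of
absolute value $O(d)$.

For a univariate polynomial $P$ and an integer $l$, the expression
\[
\res_{v'}\Bigl(v'^{\,l}\,\frac{P(v)-P(v')}{v-v'}\Bigr)
\]
is zero if $l\ge0$, and is the polynomial part of $v^lP(v)$ if $l<0$. So
$R_{j-1}$ is obtained from $R_j$ as follows. Keep the terms with a negative
exponent of $z_j'$, rename $z_j'$ as $z_j$, multiply by
$g_{\pi(j)}(z_1'\klk z_{j-1}',z_j\klk z_n)$, and keep the terms with a
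nonnegative exponent of $z_j$. This is one product in $n$ variables with
degrees $O(d)$, which takes time $\Ot(d^n)$.
\end{proof}

\begin{theorem}\label{t:dense}
Fix $n$ and $\varepsilon>0$. Given $f_1\klk f_n,h\in\K[X_1\klk X_n]$ of
degree at most $d$, a bounded error probabilistic algorithm computes a
geometric resolution of the nonsingular solutions of $(f,h)$
\begin{enumerate}
\item with $d^{\,n+\varepsilon}(\log\#\K)^{1+o(1)}$ bit operations, if $\K$
is a finite field, of any characteristic, with $\#\K\ge d^{cn}$;
\item with $O(d^{\,n(\omega+1)/2+\varepsilon})$ operations in $\K$, if
$\K=\Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
As in Theorem~\ref{t:sys}, we compute $Z_0\klk Z_n$ in turn, assuming the
conditions of Lemma~\ref{l:slices}. We describe the step from $Z_i$ to
$Z=Z_{i+1}$. Here $e\le d^{n-1}$ and $\#Z\le d^n$.

Fix a small $\eta>0$. Let $k=2^b$ satisfy $d^\eta<k\le2d^\eta$, and let
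$\mu$ be minimal with $k^\mu\ge2d^n$. Then $\mu$ is bounded in terms of $n$
and $\eta$. Put $\bar d:=nd$ and $\sigma:=\gamma+(\mu k+3)\bar d+1$, so
that $\sigma=O(kd)$.

\smallskip\emph{Step 1: lifting.}
Compute a resolution $(Q,v)$ of $Z'$ as before; we may assume $e>0$. Let
$\mathcal B:=\K[t,T]/(t^\sigma,Q(T))$. Ordinary Newton iteration from $v$
gives $\xi\in\mathcal B^n$ that specializes, at the roots of $Q$, to the
branches $\xi_\zeta$ modulo $t^\sigma$. Compute $\rho(\xi)$ by
\eqref{e:rho}. All this takes $O(\log d)$ evaluations of polynomials of
degree at most $d$, for which we use Lemma~\ref{l:comp}, and $O(\log d)$
products and inversions in $\mathcal B$.

The map $\Tr$ is now the trace from $\mathcal B$ to $\K[t]/(t^\sigma)$,
which is given by the power sums of the roots of $Q$. For
$\psi\in\mathcal B$ and $j<\sigma$, one transposed multiplication therefore
yields the coefficients of the linear form
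\begin{equation}\label{e:form}
\mathcal B\to\K,\qquad\varphi\mapsto[t^j]\Tr(\psi\varphi)
\end{equation}
in time $\Ot(e\sigma)$. Given such a form and elements
$u_1\klk u_\nu\in\mathcal B$, the transposed map of Lemma~\ref{l:comp}
returns its values on all monomials in the $u_j$ within the degree bounds.

\smallskip\emph{Step 2: moments of low degree.}
After renumbering the variables, $(t,X_2\klk X_n)$ is a system of affine
coordinates. The map $z:=(1/t,X_2/t\klk X_n/t)$ is an isomorphism from
$\{t\ne0\}$ onto $\{z_1\ne0\}$, and $z_1=\tau$. We regard polynomials in
$z$ as functions on $Z$. For $|\alpha|\le3\bar d$, Proposition~\ref{p:res}
gives
\[
\Lambda(z^\alpha)=[t^{3\bar d+\gamma}]\Tr\bigl(\rho\;
t^{3\bar d-|\alpha|}X_2^{\alpha_2}\cdots X_n^{\alpha_n}\bigr).
\]
We obtain all these numbers from \eqref{e:form} and one transposed
application of Lemma~\ref{l:comp} to the $n$ elements $t,\xi_2\klk\xi_n$,
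with degree bounds $3\bar d+1$.

\smallskip\emph{Step 3: reduction of degrees.}
Divide each of $f_1\klk f_{i+1},\ell_{i+2}\klk\ell_n$ by $t^d$ and express
the quotients as polynomials $g_1\klk g_n$ in $z$, of degree at most $d$.
This is an affine change of variables followed by a relabeling of
monomials, and takes time $\Ot(d^n)$ by univariate Taylor shifts. The
points of $Z$ are nonsingular zeros of the $g_l$. Let $\Delta$ be their
B\'ezoutian. For $P\in\K[z]$ of degree at most $2\bar d$, put
\[
\Red(P)(z):=\sum_{x\in Z}w_x\,P(z(x))\,\Delta(z,z(x)).
\]
This polynomial has degree at most $n(d-1)\le\bar d-1$. The properties of
$\Delta$ give
\[
\Red(P)=\theta P\quad\text{on }Z,\qquad\text{where }
\theta(x):=w_x\det J(g_1\klk g_n)(z(x))\ne0 .
\]
The numbers $\Lambda(Pz^\alpha)$, $|\alpha|\le\bar d$, follow from Step~2
by one polynomial product. So Lemma~\ref{l:bez} computes $\Red(P)$ in time
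$\Ot(d^n)$. As in Montgomery multiplication \cite{Mon}, the factor $\theta$
need not be removed.

\smallskip\emph{Step 4: high powers of $\tau$.}
Put $\Sq(P):=\Red(P^2)$ for $\deg P\le\bar d$. Its iterates satisfy
$\Sq^j(P)=\theta^{2^j-1}P^{2^j}$ on $Z$. With $O(\log d)$ reductions we
compute
\[
A:=\Sq^{b\mu}(1),\qquad
A_l:=\Sq^{bl}\bigl(z_1\cdot\Sq^{b(\mu-l)}(1)\bigr)\quad(0\le l<\mu).
\]
These polynomials have degree at most $\bar d$. On $Z$ we have
\[
A=\theta^{k^\mu-1},\qquad
A_l=\theta^{k^l-1}\bigl(\tau\,\theta^{k^{\mu-l}-1}\bigr)^{k^l}
=A\,\tau^{k^l}.
\]
The functions $A^\sharp:=t^{\bar d}A(z)$ and
$A_l^\sharp:=t^{\bar d}A_l(z)$ are polynomials in $t,X_2\klk X_n$ of degree
at most $\bar d$. Evaluate them at $\xi$ by Lemma~\ref{l:comp}.

\smallskip\emph{Step 5: moments of high degree.}
For $0\le j<k^\mu$, write $j=\sum_lj_lk^l$ with $0\le j_l<k$, and put
$j_*:=\mu k-\sum_lj_l$. Then $A^{j_*}\prod_lA_l^{j_l}=A^{\mu k}\tau^j$ on
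$Z$. For $u\in\{1,X_1\klk X_n\}$, Proposition~\ref{p:res} gives
\[
\Lambda\bigl(u\,A^{\mu k}\tau^{j+1}\bigr)
=[t^{\mu k\bar d+1+\gamma}]\Tr\Bigl(u\rho\,(A^\sharp)^{j_*}
\prod_l(A_l^\sharp)^{j_l}\Bigr).
\]
The exponent of $t$ is less than $\sigma$ and does not depend on $j$. For
each $u$, we thus obtain all these numbers from \eqref{e:form} and one
transposed application of Lemma~\ref{l:comp} to $\mu+1$ elements, with
degree bounds $\mu k+1,k\klk k$.

Finally, apply Lemma~\ref{l:rec} with $m=1$, $N=d^n$ and the nonzero
weights $w_x\tau(x)A(z(x))^{\mu k}$. The spanning hypothesis holds because
$\tau$ is injective and $\#Z\le d^n$. This gives a geometric resolution of
$Z$ in time $\Ot(d^n)$.

\smallskip\emph{Cost.}
We have $e\sigma=O(kd^n)$ and $(\mu k+1)k^\mu=O(k^2d^n)$. So
Lemma~\ref{l:comp} is used $O(\log d)$ times, with a bounded number of
variables and $D=O(d^{n+2\eta})$. Everything else takes $\Ot(D)$ operations
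in $\K$. In case (1), $\#\K\ge D^2$ holds for large $d$, and for bounded
$d$ we use part (2) of that lemma. Taking $\eta$ small enough proves both
bounds.
\end{proof}

\begin{corollary}\label{c:dense}
Fix $n$, $p$, $s$ and $\varepsilon>0$. In the setting of
Section~\ref{s:loci}, let $a$ be admissible, and let $\K$ be $\Q$ or a
finite field with $\#\K\ge(2pd)^{cn}$. Then a geometric resolution of
$W(a_r)$ can be computed with bounded error within the bounds of
Theorem~\ref{t:dense}.
\end{corollary}

\begin{proof}
The system of Lemma~\ref{l:square} has degree at most $2pd$, and its
coefficients can be computed in time $\Ot(d^n)$.
\end{proof}

\section{Applications}

\subsection{Polar varieties}

Let $G_1\klk G_p\in\Q[X_1\klk X_n]$, with $p<n$, have a compact real zero
set on which their Jacobian matrix has rank $p$. Take $q=p$, $s=n$, $H=1$
and $F=J(G_1\klk G_p)$. Then $W(a_r)$ is the set of critical points on $V$
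of the linear form given by the first row of $a$. This form attains a
maximum on each connected component of the real zero set, so $W(a_r)$ meets
every component. For generic $a$, Theorem~\ref{t:main} computes a geometric
resolution of this set in time $L(nd)^{O(1)}\delta^{2-1/\omega}$. The
corresponding bound in \cite[Section~5.1]{BGHLMS} is
$L(nd)^{O(1)}\delta^2$.

\subsection{Dominant endomorphisms of affine spaces}

Take $V=\A^n$, $p=1$ and $F=[F_1\klk F_n,1]$. As observed in
\cite[Section~3.3]{BGHLMS}, $W(a_n)$ is then a generic fiber of the map
$(F_1\klk F_n)$. Theorem~\ref{t:main} computes it in time
$L(nd)^{O(1)}\delta^{2-1/\omega}$.

For $F_j=X_j^d$, with $d$ nonzero in $\K$, the fiber has $\delta=d^n$
points, while $L=O(n\log d)$. The output, written as lists of coefficients,
has length at least $d^n$. Hence the exponent of $d$ over finite fields in
Theorem~\ref{t:dense} and Corollary~\ref{c:dense} is optimal up to
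$\varepsilon$. Taking $d=2$ and letting $n$ grow shows that the infimum of
the possible exponents of $\delta$ in Theorem~\ref{t:main} lies between $1$
and $14/9$.

\subsection{Quadratic systems}

For $n$ quadratic equations in $n$ unknowns we have $L=O(n^3)$ and
$\delta(f,1)\le2^n$. Since $2^{14/9}<2.94$, Theorem~\ref{t:sys} computes a
geometric resolution of their nonsingular solutions with $O(2.94^n)$ field
operations. The bound of \cite{GLS} for this problem is $4^nn^{O(1)}$.

\end{document}
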